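\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\A}{\mathcal L}
\newcommand{\AI}{\mathcal L^{-1}}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{\textbf{Optimal Initial Data and Uniqueness for the Fractional Fast Diffusion Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
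\maketitle

\begin{abstract}
We classify all nonnegative distributional solutions of
\[
\partial_tu+(-\Delta)^su^m=0\qquad\text{in }(0,T)\times\RN,\qquad N>2s,
\]
in the whole range $0<m<1$. Every solution has a Radon measure as initial trace and is determined by it, with no size condition beyond the one that gives a meaning to the equation. A measure is an initial trace if and only if two conditions hold. Locally, it must not charge sets of zero Bessel capacity $C_{2s,1/(1-m)}$. At infinity, it must be integrable against some weight of finite Herrero--Pierre energy. For $m>(N-2s)/N$ we express the second condition through a critical radius attached to the measure, and for $m>N/(N+2s)$ it becomes the convergence of one explicit integral. Between these two exponents, separated Dirac masses of arbitrarily fast growth are admissible.
\end{abstract}

\tableofcontents

\section{Introduction}

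This paper concerns the nonnegative solutions of the Fractional Fast Diffusion Equation
\begin{equation}\label{FFDE}\tag{FFDE}
\partial_tu+\A u^m=0\qquad\text{in }(0,T)\times\RN,
\end{equation}
where $\A=(-\Delta)^s$, $0<s<1$, $0<m<1$ and $N>2s$. We answer the three questions of a Widder theory \cite{W}: whether every solution has an initial trace, whether the trace determines the solution, and which traces occur.

For $s=1$ the theory is classical. Herrero and Pierre \cite{HP} solved the Cauchy problem for all locally integrable data, regardless of their growth, and Dahlberg and Kenig \cite{DK} treated traces and uniqueness for $m>(N-2)_+/N$. For smaller $m$ a Dirac mass does not diffuse \cite{BF}, and Pierre \cite{P87} identified the admissible measures by means of the capacity $C_{2,1/(1-m)}$. For the linear fractional heat equation, the traces are the measures integrable against $(1+|x|)^{-N-2s}$, see \cite{BPSV,BSV}.

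For \eqref{FFDE}, integrable data are treated in \cite{DQRV}. Bonforte and V\'azquez \cite{BV14} constructed minimal solutions for functions integrable against $(1+|x|)^{-\alpha}$ with $\alpha<N+2s/m$. V\'azquez \cite{V} studied finite measures and fundamental solutions, and brought out the role of the exponents
\[
m_c=\frac{N-2s}{N}<m_1=\frac{N}{N+2s}.
\]
The work closest to ours is that of Ruiz-Cases \cite{RC}. It establishes traces, existence and uniqueness with measure data, in a class of solutions subject to an integral size condition at infinity. To our knowledge, uniqueness without such a condition, the exact growth allowed for the trace, and the nonlocal counterpart of Pierre's criterion for $m\le m_c$ have remained open.

\medskip
\noindent\textit{Unconditional uniqueness.} For $m\le m_c$ solutions need not be locally bounded, and a priori they have no finite energy. We show by duality that any solution can still be compared with the bounded ones, because their difference is bounded on one side. It follows that every solution is a monotone limit of semigroup solutions, and inherits their time monotonicity.

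\medskip
\noindent\textit{Reduction to a stationary problem.} Time monotonicity bounds $u^m(t)$ pointwise by its time integral, as in the Green function method of \cite{BV15}, see also \cite[Section 3]{BFM}. Hence a multiple of $\int_0^tu^m$ is a supersolution of $\A W+W^{1/m}=\mu$. Both conditions on the trace $\mu$ are read from this equation.

\medskip
\noindent\textit{Local and nonlocal behaviour at infinity.} The nonlocal operator only sees $u^m$, so a concentrated mass acts on distant points less than the same mass spread out. The optimal class therefore depends on the distribution of $\mu$ at small scales. This effect has no analogue when $s=1$ or $m=1$.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec2} contains the definitions and the main results. Section \ref{sec3} collects stationary and semigroup estimates. Traces and uniqueness are proved in Section \ref{sec4}, the characterization of the data in Section \ref{sec5}, and its explicit forms in Section \ref{sec6}. Section \ref{sec7} gives examples.

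\begin{nota}\rm
We write
\[
p=\frac1m,\qquad q=\frac1{1-m},\qquad \omega(x)=(1+|x|)^{-N-2s},
\]
so that $1/p+1/q=1$ and $mq=q-1$. We set $L^1_\omega=L^1(\RN,\omega\dd x)$, and recall that $\omega(x-y)\ge\omega(x)\omega(y)$ and $\omega*\omega\le C\omega$. Measures are nonnegative Radon measures, and $a_\pm=\max\{\pm a,0\}$. We write $a\asymp b$ if $ca\le b\le Ca$. We fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\overline{B}_1$.
\end{nota}

\section{Statement of the Problem}\label{sec2}

\subsection{Solutions, capacity and weights}

The operator is $\A f(x)=c_{N,s}\,\mathrm{P.V.}\int(f(x)-f(y))|x-y|^{-N-2s}\dd y$, and $\AI$ is the Riesz potential of order $2s$. Test functions satisfy $|\A\psi|\le C_\psi\omega$, so $\A Z$ is a distribution for every $Z\in L^1_\omega$. By scaling,
\begin{equation}\label{cutoff}
|\A[\zeta(\cdot/r)](y)|\le Cr^N(r+|y|)^{-N-2s}.
\end{equation}

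\begin{defn}[\textbf{Solutions and traces}]
A solution in $(0,T)$ is a function $0\le u\in L^1_\loc((0,T)\times\RN)$, with $u^m\in L^1_\loc((0,T);L^1_\omega)$, that satisfies \eqref{FFDE} in the sense of distributions. It has initial trace $\mu$ if $\operatorname{ess\,lim}_{t\to0}\int u(t)\psi=\int\psi\dd\mu$ for all $\psi\in C_c(\RN)$. A measure is admissible if it is the initial trace of a solution in $(0,T)$ for some $T>0$.
\end{defn}

Let $H^{2s,q}=\{\phi\in L^q(\RN):\A\phi\in L^q(\RN)\}$ be the Bessel potential space. Its dual is $H^{-2s,p}$, and its elements are identified with their quasicontinuous representatives. The capacity of a compact set $K$ is
\[
C_{2s,q}(K)=\inf\{\|\phi\|_{H^{2s,q}}^q:\ \phi\in C_c^\infty(\RN),\ \phi\ge1\text{ on }K\}.
\]
Points have positive capacity exactly when $2sq>N$, that is, when $m>m_c$. For $0\le\phi\in H^{2s,q}$ we define
\[
\E(\phi)=\int_{\RN}\frac{(\A\phi)_-^q}{\phi^{q-1}}\dd x,
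\]
with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$. This is a one-sided version of the constant in the weighted estimates of \cite{HP,BV14}.

\subsection{Main results}

\begin{thm}[\textbf{Initial traces and uniqueness}]\label{T1}
Let $0<m<1$. Every solution in $(0,T)$ has an initial trace. Two solutions in $(0,T)$ with the same initial trace coincide almost everywhere.
\end{thm}

\begin{thm}[\textbf{Admissible measures}]\label{T2}
Let $0<m<1$. For a measure $\mu$ on $\RN$ the following assertions are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $\mu$ is admissible.
\item There is $0\le W\in L^p_\loc\cap L^1_\omega$ such that $\A W+W^p\ge\mu$ in $\RN$.
\item $\mu$ satisfies both
\begin{gather}
\mu(K)=0\quad\text{for every compact $K$ with }C_{2s,q}(K)=0,\label{C}\tag{C}\\
\int\phi\dd\mu+\E(\phi)<\infty\quad\text{for some }0\le\phi\in H^{2s,q},\ \phi\not\equiv0.\label{Wt}\tag{W}
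\end{gather}
\end{enumerate}
In this case the solution with trace $\mu$ is defined for all $t>0$.
\end{thm}

For $m>m_c$ condition \eqref{C} is void, and the unknown weight can be eliminated. In the spirit of Shen's auxiliary function \cite{Sh}, we define the \emph{critical radius} of $\mu$, and an associated linear operator, by
\[
\varrho(x)=\sup\big\{r\in(0,1]:\ \mu(B_r(x))\le r^{N-2sq}\big\},\qquad
\T f(x)=\int_{\RN}\frac{f(y)\dd y}{(\varrho(x)+|x-y|)^{N+2s}}.
\]

\begin{thm}[\textbf{Sharp growth at infinity}]\label{T3}
Let $m_c<m<1$. A measure $\mu$ is admissible if and only if there is $C>0$ such that
\begin{equation}\label{T}\tag{T}
\int(\T f)^m\,\omega\dd x\le C\Big(\int f\,\omega\dd x\Big)^m\qquad\text{for all }0\le f\in L^1_\omega.
\end{equation}
Moreover:
\begin{enumerate}[label=\rm(\roman*)]
\item Every admissible measure satisfies
\begin{equation}\label{I}\tag{I}
\int_{\RN}\varrho(x)^{-\frac{2sm}{1-m}}\,\frac{\mathrm dx}{(1+|x|)^{N+2s}}<\infty.
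\end{equation}
\item If $m>m_1$, then \eqref{I} is also sufficient.
\item If $m\le m_1$, it suffices that the integral in \eqref{I} converge with an extra factor $\log^a(4/\varrho(x))$, for some $a>m/(1-m)$.
\end{enumerate}
\end{thm}

\begin{rem}[On the form of the conditions]\rm
At $m=m_1$ condition \eqref{I} is not sufficient, and (iii) is false for $a<m/(1-m)$, see Section \ref{sec7}. For $m\le m_c$ our exact condition at infinity is \eqref{Wt}, a dual criterion of the kind introduced in \cite{BP85}. We do not claim a description by a critical radius in that range. Proposition \ref{simple} gives an explicit sufficient condition there.
\end{rem}

\subsection{Summary of the results}

\begin{center}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|c|}
\hline
Range & Admissible if and only if & $\sum_jM_j\delta_{x_j}$, $\ |x_i-x_j|\ge4$, $\ M_j\ge2$\\ \hline
$0<m\le m_c$ & \eqref{C} and \eqref{Wt} & never admissible\\ \hline
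$m_c<m<m_1$ & \eqref{T} & always admissible\\ \hline
$m=m_1$ & \eqref{T} & $\sum_j\omega(x_j)(\log M_j)^{\frac1{1-m}}<\infty$\\ \hline
$m_1<m<1$ & \eqref{I} & $\sum_j\omega(x_j)M_j^{\frac{2sm-N(1-m)}{2s-N(1-m)}}<\infty$\\ \hline
\end{tabular}
\end{center}

\section{Basic Estimates}\label{sec3}

\subsection{The stationary problem}

Riesz's formula represents the value of a test function at the centre of a ball through the Green function and the Poisson kernel, see \cite{Bu}. For the ball $B_R$ the latter is $cR^{2s}(|y|^2-R^2)^{-s}|y|^{-N}\mathbf 1_{\{|y|>R\}}$. Averaging over $R\in(1,2)$ gives a constant $\kappa>0$ and even probability densities $g,P$, with $g$ compactly supported and $P\le C\omega$, such that
\begin{equation}\label{mean}
g_r*\A Z=A_rZ:=\kappa r^{-2s}(Z-P_r*Z),\qquad r>0.
\end{equation}
Here $g_r=r^{-N}g(\cdot/r)$, and likewise for $P_r$. By duality, \eqref{mean} holds for all $Z\in L^1_\omega$.

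We say that $Z$ has \emph{vanishing means} if $\fint_{B_R}|Z|\to0$ as $R\to\infty$. Functions in $L^p$ and Riesz potentials of finite measures have this property.

\begin{lem}\label{liouville}
If $Z\in L^1_\omega$ has vanishing means and $\A Z\le0$, then $Z\le0$.
\end{lem}

\begin{proof}
By \eqref{mean}, $Z\le P_R*Z\le C\sum_{k\ge1}2^{-2sk}\fint_{B_{2^kR}}|Z|$ a.e. in $B_R$. Let $R\to\infty$.
\end{proof}

\begin{lem}[\textbf{Kato inequality with remainder}]\label{kato}
If $Z\in L^1_\omega$ and $\A Z\le h\in L^1_\loc$, then
\[
\A Z_+\le\mathbf 1_{\{Z>0\}}\,(h-c_{N,s}\,\omega*Z_-).
\]
\end{lem}

\begin{proof}
Let $H$ be smooth and convex, with $H=0$ on $(-\infty,0]$ and $0\le H'\le1$. Since $H(b)=H(b_+)$, convexity gives $H(a)-H(b)\le H'(a)(a-b-b_-)$. For smooth $Z$ and $h$ we deduce
\[
\A H(Z)\le H'(Z)\,(h-c_{N,s}\,\omega*Z_-).
\]
Mollification extends this to general $Z$ and $h$. Finally let $H'\uparrow\mathbf 1_{(0,\infty)}$.
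\end{proof}

Let $\X$ be the set of nonnegative functions in $L^p_\loc\cap L^1_\omega$. Applying the two lemmas to $V-W$ and its positive part, we obtain a comparison principle.

\begin{cor}\label{ellcomp}
Let $h>0$ and $V,W\in\X$ satisfy $h\A V+V^p\le h\A W+W^p$. If $V$ has vanishing means, then $V\le W$.
\end{cor}

The next estimate is a stationary and distributional form of the contact point argument used for lower bounds in \cite{BFR} and \cite[Section 5]{BFM}.

\begin{lem}[\textbf{Nonlocal lower bound}]\label{lower}
Let $W\in\X$ satisfy $\A W+W^p\ge0$, and let $\tau=\int W\omega$. Then $W\ge c\min\{\tau,\tau^m\}$ a.e. in $B_1$, where $c=c(N,s,m)>0$.
\end{lem}

\begin{proof}
Let $Z=\theta\zeta-W$ with $\theta>0$. On the set $\{Z>0\}\subset B_2$ we have $W<\theta$ and $\omega*Z_-\ge c\int Z_-\omega\ge c\tau-C\theta$. By Lemma \ref{kato},
\[
\A Z_+\le\mathbf 1_{\{Z>0\}}(C\theta+\theta^p-c\tau).
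\]
The right-hand side is nonpositive if $\theta$ is a small multiple of $\min\{\tau,\tau^m\}$. Then $Z_+=0$ by Lemma \ref{liouville}.
\end{proof}

\subsection{The semigroup}

\begin{prop}[\textbf{\cite{DQRV,CL}}]\label{semigroup}
For $h>0$ and $0\le f\in L^1(\RN)$ there is $0\le J_hf\in L^1(\RN)$ with $J_hf+h\A(J_hf)^m=f$. The map $J_h$ is an order preserving contraction in $L^1$, and it does not increase the $L^1$ and $L^\infty$ norms. The limits $S_tf=\lim_nJ_{t/n}^nf$ exist in $L^1$, locally uniformly in $t$, and define a continuous semigroup with the same properties.
\end{prop}

We extend $S_t$ to nonnegative measurable functions by monotone limits.

\begin{lem}\label{S}
Let $0\le f,\tilde f\in L^1(\RN)$, $u(t)=S_tf$ and $V(t)=\int_0^tu^m$.
\begin{enumerate}[label=\rm(\roman*)]
\item $u(t)+\A V(t)=f$ and $\AI u(t)+V(t)=\AI f$.
\item The function $t\mapsto t^{-q}u(t)$ is nonincreasing, and
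\begin{equation}\label{point}
u(t)^m\le\frac qt\,V(t)\le\frac qt\,\AI f.
\end{equation}
\item If $\AI f\le\AI\tilde f+\eta$ for a constant $\eta\ge0$, then $\AI S_tf\le\AI S_t\tilde f+\eta$.
\item If $f$ is bounded with compact support, then $u(t,x)\le Ce^{Ct}(1+|x|^2)^{-s}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Sum the discrete equations and pass to the limit, using that $w\mapsto w^m$ is continuous from $L^1$ to $L^p$. The second identity follows from the first and Lemma \ref{liouville}. In the same way, $\AI J_hf+h(J_hf)^m=\AI f$.

(ii) This is the argument of \cite{BC}. By Corollary \ref{ellcomp} the resolvent is unique, so $S_t(\lambda f)=\lambda S_{\lambda^{m-1}t}f$. For $\lambda\ge1$ the left-hand side is at least $S_tf$, which is the monotonicity. Hence $V(t)\ge u(t)^m\int_0^t(\tau/t)^{mq}\dd\tau=t\,u(t)^m/q$.

(iii) Let $Z=\AI J_hf-\AI J_h\tilde f-\eta$. By the last identity in the proof of (i), $J_hf<J_h\tilde f$ wherever $Z>0$. Thus $\A Z_+\le0$ by Lemma \ref{kato}, and $Z_+=0$ by Lemma \ref{liouville}. Iterate and pass to the limit.

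(iv) For $M\ge1$, the function $\psi=M(1+|x|^2)^{-s}$ satisfies $|\A\psi^m|\le C_0\psi$, with $C_0$ independent of $M$; see \cite[Lemma 2.1]{BV14}. By Corollary \ref{ellcomp}, $f\le\psi$ implies $J_hf\le(1-C_0h)^{-1}\psi$ for $h<1/C_0$. Iterate again.
\end{proof}

\section{Initial Traces and Uniqueness}\label{sec4}

\subsection{Initial traces}

\begin{prop}\label{trace}
Let $u$ be a solution in $(0,T)$. Then $V(t)=\int_0^tu^m$ belongs to $\X$ for all $t<T$, the solution has an initial trace $\mu$, and
\begin{equation}\label{int}
u(t)+\A V(t)=\mu\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{prop}

\begin{proof}
On $\{\zeta=0\}$ we have $\A\zeta\le-c\omega$. By continuity, $\A\zeta\le C\zeta-c\omega$ in $\RN$, with a smaller $c>0$. Since $u^m\le1+u$, the function $Y(t)=\int u(t)\zeta$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\big[e^{Ct}(1+Y)\big]\ge c\int u^m\omega
\]
for a suitable $C$. As $Y\ge0$, the right-hand side is integrable near $t=0$, so $V(t)\in L^1_\omega$. By the equation, the distribution $u(t)+\A V(t)$ is a.e. independent of $t$. It is the limit of $u(t)\ge0$ as $t\to0$, hence a measure $\mu$. By \eqref{int}, $u(t)$ is bounded in $L^1_\loc$ for $t\le T'<T$. Jensen's inequality then gives $V(t)\in L^p_\loc$.
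\end{proof}

We call $t$ a \emph{regular time} if $u(t)\in L^1_\loc$ and \eqref{int} holds at $t$. For ordered solutions, uniqueness follows from the subharmonicity argument of \cite{HP}.

\begin{lem}\label{ordered}
Two solutions $\tilde u\le u$ with the same initial trace coincide.
\end{lem}

\begin{proof}
Let $w=u-\tilde u$ and $Z(t)=\int_0^t(u^m-\tilde u^m)$. Then $\A Z(t)=-w(t)\le0$, and $Z$ is nonnegative and nondecreasing in $t$. Fix a time $t_1$ which is regular for both solutions. By \eqref{cutoff}, for a.e. $t<t_1$,
\[
\fint_{B_R}w(t)\le C\int\frac{Z(t_1,y)}{(R+|y|)^{N+2s}}\dd y=:\e_R,
\]
and $\e_R\to0$ by dominated convergence. Since $u^m-\tilde u^m\le w^m$, we get $\fint_{B_R}Z(t_1)\le t_1\e_R^m$. Lemma \ref{liouville} gives $Z(t_1)=0$.
\end{proof}

\subsection{Comparison with bounded solutions}

We use the duality method, as in \cite{BCP}. Replacing $\A$ by the bounded operator $A_\e$ of \eqref{mean} allows measurable coefficients in the dual problem. We choose them so that an error appears only where the two differences have opposite signs.

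\begin{prop}\label{comp}
Let $u$ be a solution, let $t_0<t_1$ be regular times, and let $0\le f\le u(t_0)$ be bounded with compact support. Then $S_{t_1-t_0}f\le u(t_1)$.
\end{prop}

\begin{proof}
The argument has three steps. Let $\tilde u(t)=S_{t-t_0}f$. Fix $\eta>0$ and $\theta\in C_c^\infty(\RN)$ with $0\le\theta\le1$, and set
\[
w=\tilde u-u,\qquad z=\tilde u^m-u^m-\eta,\qquad w_\e=g_\e*w.
\]
These functions are bounded above by a constant $M$. By Lemma \ref{S}(iv) there is a ball $B\supset\operatorname{supp}\theta$ such that $z\le0$ outside $B$ for $t_0\le t\le t_1$. Let $Q=(t_0,t_1)\times B$. By \eqref{mean} and \eqref{int}, $w_\e$ is absolutely continuous in time with values in $L^1(B)$, and
\[
\partial_tw_\e+A_\e z=0,\qquad w_\e(t_0)\le0.
\]

\textbf{Step 1:} \textit{The dual problem.} Given $n$, let $a=\min\{|z|/|w_\e|,n\}$ in $Q$, with $0/0=0$, and let $a=0$ outside $B$. Let $\phi$ solve the linear ordinary differential equation in $L^1\cap L^\infty$
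\[
\partial_t\phi=aA_\e\phi\quad\text{in }(t_0,t_1),\qquad\phi(t_1)=\theta.
\]
In reversed time, $\phi$ relaxes towards $P_\e*\phi$ at a bounded nonnegative rate. Hence $0\le\phi\le1$ and $|A_\e\phi|\le\kappa\e^{-2s}$. Also $\phi=0$ outside $B$. Since $A_\e$ is symmetric and nonnegative on $L^2$,
\begin{equation}\label{energy}
\iint_Qa\,(A_\e\phi)^2\le\tfrac12\int\theta A_\e\theta\le\|\theta\|_1\|\A\theta\|_\infty=:C_\theta.
\end{equation}
Outside $B$ both $z$ and $A_\e\phi$ are nonpositive. Differentiating $\int w_\e\phi$ in time, we therefore find
\begin{equation}\label{dual}
\int w_\e(t_1)\theta\le\iint_Q(aw_\e-z)\,A_\e\phi.
\end{equation}

\textbf{Step 2:} \textit{The limit $n\to\infty$.} On $Q\cap\{|z|\le n|w_\e|\}$ we have $|aw_\e-z|=2\sqrt{a\,(w_\e z)_-}$. On the rest of $Q$ we have $a=n$ and $|aw_\e-z|\le2|z|$. By \eqref{energy}, for every $k>0$ this second set contributes to \eqref{dual} at most
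\[
2k\,(C_\theta|Q|/n)^{1/2}+2\kappa\e^{-2s}\iint_{Q\cap\{|z|>k\}}|z|.
\]
We let $n\to\infty$ and then $k\to\infty$. The Cauchy--Schwarz inequality on the first set gives
\[
\int w_\e(t_1)\theta\le2\Big(C_\theta\iint_Q(w_\e z)_-\Big)^{1/2}.
\]

\textbf{Step 3:} \textit{The limits $\e\to0$ and $\eta\to0$.} If $w_\e z<0$, one of the two factors lies in $(0,M]$. Thus $(w_\e z)_-\le M(|w_\e|+|z|)$. As $w_\e\to w$ in $L^1(Q)$, Vitali's theorem shows that $(w_\e z)_-\to(wz)_-$ in $L^1(Q)$. Moreover $w(z+\eta)\ge0$, so $(wz)_-\le\eta\tilde u$. Hence
\[
\int w(t_1)\theta\le2\big(C_\theta\,\eta\,(t_1-t_0)\|f\|_1\big)^{1/2}.
\]
Since $\eta$ and $\theta$ are arbitrary, $w(t_1)\le0$.
\end{proof}

\begin{cor}\label{minimal}
Let $u$ be a solution with trace $\mu$. For regular times $t_0<t$ we have $u(t)=S_{t-t_0}u(t_0)$. Moreover, there is $\lambda=\lambda(t,m)\ge1$ such that
\begin{equation}\label{super}
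W=\lambda\int_0^tu^m\qquad\text{satisfies}\qquad\A W+W^p\ge\mu.
\end{equation}
\end{cor}

\begin{proof}
By Proposition \ref{comp}, the monotone limit $S_{t-t_0}u(t_0)$ lies below $u$. By Lemma \ref{S}(i) it is a solution with trace $u(t_0)$ at time $t_0$. It equals $u$ a.e. by Lemma \ref{ordered}, and then at all regular times by \eqref{int}. Letting $t_0\to0$ in the first inequality of \eqref{point}, we get $u(t)\le(qV(t)/t)^p$. In view of \eqref{int}, any $\lambda\ge1$ with $\lambda^{p-1}\ge(q/t)^p$ will do.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We say that a solution has \emph{finite mass} if it belongs to $L^\infty((0,T);L^1(\RN))$. For such solutions we argue with potentials, following the idea of \cite{P82}.

\begin{lem}\label{finite}
Two solutions of finite mass with the same trace $\nu$ coincide.
\end{lem}

\begin{proof}
Call them $u,\tilde u$, with time integrals $V,\tilde V$. Take times $t_j\to0$ and $\tau$ which are regular for both. By \eqref{int}, Lemma \ref{liouville}, Lemma \ref{S}(i) and Corollary \ref{minimal},
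\[
\AI S_tu(t_j)=\AI\nu-V(t+t_j),\qquad \AI S_t\tilde u(\tau)=\AI\nu-\tilde V(t+\tau)
\]
for $t\ge0$ with $t+t_j,\,t+\tau<T$. Let $0\le f\le\tilde u(\tau)$ be bounded with compact support. Then $\AI f$ is continuous and vanishes at infinity. The inequality $\AI f\le\AI\nu$ holds a.e., hence everywhere, because a Riesz potential is the pointwise limit of its averages on small balls. The Riesz kernel is lower semicontinuous, so
\[
\liminf_{j\to\infty,\ y\to x}\AI u(t_j)(y)\ge\AI\nu(x)\qquad\text{for all }x.
\]
By compactness, for each $\eta>0$ we have $\AI f\le\AI u(t_j)+\eta$ in $\RN$ for large $j$. Lemma \ref{S}(iii) gives $\AI S_tf\le\AI\nu-V(t)+\eta$. Letting $\eta\to0$, $f\uparrow\tilde u(\tau)$ and $\tau\to0$, we obtain $V(t)\le\tilde V(t)$. By symmetry, $V=\tilde V$.
\end{proof}

\begin{lem}[\textbf{Compactness}]\label{compact}
Let $0\le f_j\in L^1$ be supported in a fixed ball and converge weakly to a measure $\nu$. Assume that $u_j(t)=S_tf_j$ is uniformly integrable on compact subsets of $(0,T)\times\RN$. Then $u_j$ converges in $L^1_\loc$ to the solution of finite mass with trace $\nu$.
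\end{lem}

\begin{proof}
The functions $v_j(t)=u_j(t)^m$ are bounded in $L^p$. So their primitives $V_j(t)=\AI(f_j-u_j(t))$ are uniformly Lipschitz in time with values in $L^p$. For each $t$ they are precompact in $L^1_\loc$, being potentials of a bounded family in $L^1$. Hence the time averages $h^{-1}(V_j(t+h)-V_j(t))$ are precompact in $L^1_\loc$ for each $h>0$. Since $t^{-mq}v_j$ is nonincreasing, for $0<t_0<t_1$ and any ball $B$ we have
\[
\int_{t_0}^{t_1}\!\!\int_B|v_j(t+h)-v_j(t)|\le Ch,\qquad 0<h<1,
\]
uniformly in $j$. Thus $v_j$ is precompact in $L^1_\loc$. Along a subsequence, $u_j\to u$ a.e., and in $L^1_\loc$ by Vitali's theorem. The $L^p$ bound gives $v_j\to u^m$ in $L^1((0,T');L^1_\omega)$ for $T'<T$. Therefore $u$ has finite mass and satisfies \eqref{int} with datum $\nu$. By Lemma \ref{finite} the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
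Let $u$ be a solution, and let $\mu$ be the trace given by Proposition \ref{trace}. We localize as in \cite{DK}. Take $\chi_k\in C_c(\RN)$ with $0\le\chi_k\uparrow1$, and regular times $t_j\to0$. By Corollary \ref{minimal}, $S_t(\chi_ku(t_j))\le u(t+t_j)$, so Lemma \ref{compact} applies. As $j\to\infty$ we obtain a solution $u_k\le u$ of finite mass with trace $\chi_k\mu$. It increases with $k$, and by Lemma \ref{finite} it depends only on $\chi_k\mu$. Passing to the limit in \eqref{int}, we see that $\lim_ku_k$ is a solution with trace $\mu$ lying below $u$. By Lemma \ref{ordered}, $u=\lim_ku_k$. Hence $u$ is determined by $\mu$.
\end{proof}

\section{Admissible Measures}\label{sec5}

\subsection{Approximate solutions}

We call a measure \emph{good} if it has compact support and belongs to $H^{-2s,p}$. We use three standard facts of potential theory.
\begin{enumerate}[label=(P\arabic*)]
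\item A compactly supported measure $\nu$ is good if and only if $\AI\nu\in L^p_\loc$. In that case $\langle\nu,\phi\rangle=\int\phi\dd\nu$ for all $\phi\in H^{2s,q}$, see \cite{AH}. For $m>m_c$ every compactly supported measure is good.
\item If $K$ is compact and $C_{2s,q}(K)=0$, there are $\eta_n\in C_c^\infty$, supported in a fixed ball, with $0\le\eta_n\le1$, $\eta_n=1$ on $K$ and $\eta_n\to0$ in $H^{2s,q}$, see \cite[Section 3.3]{AH}.
\item A measure satisfying \eqref{C} is the increasing limit of good measures, see \cite{FP,BP84}.
\end{enumerate}
Their use for stationary problems goes back to \cite{BP84}, and to \cite{CV1} for fractional equations in bounded domains. We denote by $\nu^\e$ a standard mollification of $\nu$.

\begin{lem}\label{good}
Let $\nu$ be good. As $\e\to0$:
\begin{enumerate}[label=\rm(\roman*)]
\item $S_t\nu^\e$ converges in $L^1_\loc$ to a solution $u_\nu$ in $(0,\infty)$ with trace $\nu$;
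\item $(J_1\nu^\e)^m$ converges in $L^p_\loc$ to a function $W_\nu\in L^p$ with $\A W_\nu+W_\nu^p=\nu$ and $0\le W_\nu\le\AI\nu$.
\end{enumerate}
Both $u_\nu$ and $W_\nu$ are nondecreasing in $\nu$.
\end{lem}

\begin{proof}
By (P1), $\AI\nu^\e\to\AI\nu$ in $L^p_\loc$. By \eqref{point}, $S_t\nu^\e\le(q/t)^p(\AI\nu^\e)^p$, so Lemma \ref{compact} gives (i). The functions $(J_1\nu^\e)^m=\AI(\nu^\e-J_1\nu^\e)$ are bounded in $L^p$, precompact in $L^1_\loc$, and dominated by $\AI\nu^\e$. So they are precompact in $L^p_\loc$. Every limit point solves the equation, and the solution is unique by Corollary \ref{ellcomp}. Monotonicity in $\nu$ passes to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Corollary \ref{minimal} shows that (i) implies (ii). The remaining implications take three steps.

\medskip
\textbf{Step 1:} \textit{Assertion (ii) implies \eqref{C}.} Let $K$ and $\eta_n$ be as in (P2), with supports in $B_R$, $R\ge1$. Outside $B_{2R}$ we have $|\A\eta_n|\le C\|\eta_n\|_1\omega$. Hence
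\[
\mu(K)\le\int W^p\eta_n+\|W\|_{L^p(B_{2R})}\|\A\eta_n\|_q+C\|\eta_n\|_1\int W\omega\longrightarrow0.
\]

\textbf{Step 2:} \textit{Assertion (ii) implies \eqref{Wt}.} By Step 1 and (P3) there are good measures $\mu_n\uparrow\mu$. Corollary \ref{ellcomp} gives $W_{\mu_n}\le W$. By Lemma \ref{good} we can choose $\e_n\to0$ so that $f_n=\mu_n^{\e_n}$ and $W_n=(J_1f_n)^m$ satisfy
\[
\int W_n\zeta\le C_1:=1+\int W\zeta.
\]
The potential $b_n=1+2W_n^{p-1}$ is bounded. Let $\phi_n\in H^s(\RN)$ solve
\[
\A\phi_n+b_n\phi_n=\zeta.
\]
By the maximum principle, $0\le\phi_n\le\Phi:=(1+\A)^{-1}\zeta\in L^1\cap L^\infty$. Thus $\phi_n$ and $\A\phi_n$ belong to $L^1\cap L^\infty$, and in particular $\phi_n\in H^{2s,q}$. Since $W_n$, $W_n^p$ and $f_n$ lie in $L^p$, we may test $\A W_n+W_n^p=f_n$ with $\phi_n$. This gives
\begin{equation}\label{pair}
\int f_n\phi_n+\int(W_n+W_n^p)\phi_n=\int W_n\zeta\le C_1.
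\end{equation}
As $(p-1)q=p$, it follows that $\int b_n^q\phi_n\le C_2$, uniformly in $n$. This bound has three consequences.

First, $\E(\phi_n)\le C_2$, because $(\A\phi_n)_-\le b_n\phi_n$. Second, $\|b_n\phi_n\|_q^q\le C_2\|\Phi\|_\infty^{q-1}$, so $\phi_n$ is bounded in $H^{2s,q}$. Third, $\int\A\phi_n=0$, as one sees from the Fourier transform at the origin, and therefore
\[
\int\zeta=\int b_n\phi_n\le C_2^{1/q}\Big(\int\phi_n\Big)^{1/p}.
\]

Let $\phi\ge0$ be the weak limit in $H^{2s,q}$ of a subsequence. Domination by $\Phi$ gives $\int\phi=\lim\int\phi_n>0$. The integrand of $\E$ is convex and lower semicontinuous in $(\A\phi,\phi)$, so $\E(\phi)\le C_2$. Finally, for $k\le n$, \eqref{pair} gives $\int\mu_k^{\e_n}\phi_n\le C_1$. Since $\mu_k^{\e_n}\to\mu_k$ strongly in $H^{-2s,p}$ as $n\to\infty$, (P1) yields $\int\phi\dd\mu_k\le C_1$. Letting $k\to\infty$ proves \eqref{Wt}.

\medskip
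\textbf{Step 3:} \textit{Assertion (iii) implies global existence.} Let $0\le f\in L^1\cap L^\infty$. By density we may test Lemma \ref{S}(i) with $\phi$. By H\"older's inequality, $Y(t)=\int\phi\,S_tf$ satisfies
\[
Y'\le\int(S_tf)^m(\A\phi)_-\le\E(\phi)^{1-m}Y^m.
\]
Take good measures $\mu_n\uparrow\mu$ and let $u_n=u_{\mu_n}$. We apply this inequality to $f=\mu_n^\e$ and let $\e\to0$. By (P1) and Fatou's lemma, for a.e. $t$,
\[
\Big(\int u_n(t)\phi\Big)^{1-m}\le\Big(\int\phi\dd\mu\Big)^{1-m}+(1-m)\,\E(\phi)^{1-m}\,t.
\]
Fix a time $t$ which is regular for all $u_n$, and let $V_n=\int_0^tu_n^m$. By Jensen's inequality, $\int V_n^p\phi$ is bounded in $n$. Choose a unit ball on which $\phi$ has positive integral. By \eqref{super}, Lemma \ref{lower} applies to $\lambda V_n$ on that ball, since translates of $\omega$ are comparable. It shows that $\int V_n\omega$ is bounded in $n$.

By \eqref{int}, the sequence $u_n$ is then bounded in $L^\infty((0,t);L^1_\loc)$. It is increasing, and $t$ can be taken arbitrarily large. Passing to the limit in \eqref{int}, we obtain a solution in $(0,\infty)$ with trace $\mu$. By Theorem \ref{T1} it extends every solution with this trace. \qed

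\section{Growth at Infinity}\label{sec6}

\subsection{Upper bounds}

For any $0<m<1$, let $\nu\le\mu$ be good. We test the equation of $W_\nu$ with $\zeta(2(\cdot-x)/r)$. By \eqref{cutoff} and Jensen's inequality,
\begin{equation}\label{upper}
\Big(\fint_{B_{r/2}(x)}W_\nu\Big)^p\le\fint_{B_{r/2}(x)}W_\nu^p\le C\,\frac{\mu(B_r(x))}{r^N}+C\int\frac{W_\nu(y)\dd y}{(r+|x-y|)^{N+2s}}.
\end{equation}

\begin{lem}\label{enough}
If $\mu_n\uparrow\mu$ are good measures and $\sup_n\int W_{\mu_n}\omega<\infty$, then $\mu$ is admissible.
\end{lem}

\begin{proof}
By \eqref{upper}, the increasing limit of $W_{\mu_n}$ belongs to $\X$. It satisfies assertion (ii) of Theorem \ref{T2}.
\end{proof}

In the rest of this section $m>m_c$, so that $d=2sq-N>0$. The function $r\mapsto r^d\mu(B_r(x))$ is nondecreasing and tends to zero with $r$. Hence $\varrho>0$, and
\begin{equation}\label{rho}
\varrho(x)^d\mu(B_{\varrho(x)}(x))\le1,\qquad\quad
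\varrho(x)^d\mu(\overline B_{\varrho(x)}(x))\ge1\ \text{ if }\varrho(x)<1.
\end{equation}
Since $B_{r-|x-y|}(y)\subset B_r(x)$, the function $\varrho$ is $1$-Lipschitz. We write $\Lambda=\varrho^{-2smq}$, so that $\Lambda^p=\varrho^{-2s}\Lambda$ and \eqref{I} reads $\Lambda\in L^1_\omega$.

Let $\T_0$ be the part of $\T$ in which $|x-y|<1$. Then $\T f\le\T_0f+C\omega*f$, and
\begin{equation}\label{far}
\int(\omega*f)^m\omega\le C\Big(\int(\omega*f)\,\omega\Big)^m\le C\Big(\int f\omega\Big)^m.
\end{equation}
So it is enough to check \eqref{T} for $\T_0$.

\subsection{Proof of Theorem \ref{T3}}

\textbf{Step 1:} \textit{Condition \eqref{T} implies \eqref{I} and admissibility.} Let $f=\Lambda\mathbf 1_{B_R}$ with $R\ge1$. For $x\in B_R$, integration over $B_R\cap B_{\varrho(x)/2}(x)$ gives $\T f\ge c\varrho^{-2s}\Lambda=c\Lambda^p$. By \eqref{T}, $\int f\omega\le C(\int f\omega)^m$. Letting $R\to\infty$ proves \eqref{I}.

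Now let $\nu=\mu|_{B_n}$. By \eqref{upper} with $r=\varrho(x)$ and \eqref{rho},
\[
\fint_{B_{\varrho(x)/2}(x)}W_\nu\le C\Lambda(x)+C\,(\T W_\nu(x))^m.
\]
If $|x-y|<\varrho(y)/3$, then $y\in B_{\varrho(x)/2}(x)$, $\varrho(x)\asymp\varrho(y)$ and $\omega(x)\asymp\omega(y)$. Integrating against $\omega$, and using Fubini's theorem and \eqref{T}, we get
\[
\int W_\nu\omega\le C\int\Lambda\omega+C\Big(\int W_\nu\omega\Big)^m.
\]
The left-hand side is finite because $W_\nu\in L^p$. So it is bounded in $n$, and Lemma \ref{enough} applies.

\medskip
\textbf{Step 2:} \textit{A pointwise lower bound.} Let $\mu$ be admissible, and let $F=1+W$ with $W$ as in Theorem \ref{T2}(ii). Then $F\in\X$ and $\A F+F^p\ge\mu$. We claim that
\begin{equation}\label{schur}
(\T F)^m\le CF\qquad\text{a.e. in }\RN.
\end{equation}
Fix $x$, let $r=\varrho(x)$, and set $\hat F(y)=r^{2smq}F(x+ry)$ and $\hat\mu(E)=r^d\mu(x+rE)$. Then
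\[
\A\hat F+\hat F^p\ge\hat\mu,\qquad\tau:=\int\hat F\omega=r^{2sq}\,\T F(x).
\]
We first show that $\tau\ge c(N,s,m)>0$. If $r=1$, this holds because $F\ge1$. If $r<1$, by \eqref{rho} we can choose $\nu\le\hat\mu$, supported in $\overline B_1$, with any prescribed mass $\delta\le1$. Corollary \ref{ellcomp} gives $W_\nu\le\hat F$. Since $p<N/(N-2s)$, Minkowski's inequality gives $\|W_\nu\|_{L^p(B_2)}\le\|\AI\nu\|_{L^p(B_2)}\le C\delta$. Testing the equation of $W_\nu$ with $\zeta$, we find $\delta\le C\delta^p+C\tau$. A small fixed $\delta$ yields $\tau\ge c$.

Lemma \ref{lower} now gives $\hat F\ge c\tau^m$ a.e. in $B_1$. In other words, $F\ge c\,(\T F(x))^m$ a.e. in $B_r(x)$. On $B_{r/2}(x)$ we have $\T F\asymp\T F(x)$, and countably many such balls cover $\RN$. This proves \eqref{schur}.

\medskip
\textbf{Step 3:} \textit{Admissibility implies \eqref{T}.} We follow the argument for the sublinear Schur lemma of Quinn and Verbitsky \cite{QV}. Let $\sigma=F\omega\dd x$, which is a finite measure, and let $M_\sigma$ be its centred maximal operator. The kernel of $\T_0$ at $x$ is a superposition of indicator functions of balls $B_r(x)$ with $r\le1$. On these balls $\omega\asymp\omega(x)$. Hence
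\[
\T_0f(x)\le\T_0F(x)\,\sup_{r\le1}\frac{\int_{B_r(x)}f}{\int_{B_r(x)}F}\le C\,\T F(x)\,M_\sigma(f/F)(x).
\]
By the Besicovitch covering theorem, $M_\sigma$ is of weak type $(1,1)$ with respect to $\sigma$. As $m<1$, \eqref{schur} and Kolmogorov's inequality give
\[
\int(\T_0f)^m\omega\le C\int\big[M_\sigma(f/F)\big]^m\dd\sigma\le C\,\sigma(\RN)^{1-m}\Big(\int f\omega\Big)^m.
\]
Together with Step 1, this proves the equivalence and assertion (i).

\medskip
\textbf{Step 4:} \textit{Proof of (ii).} By Vitali's covering lemma there are points $x_i$, with $r_i=\varrho(x_i)$, such that the balls $B_{r_i/10}(x_i)$ are disjoint and the balls $D_i=B_{r_i/2}(x_i)$ cover $\RN$. The latter have bounded overlap, since $\varrho$ is $1$-Lipschitz. For $y\in D_i$ we have $\varrho(x)+|x-y|\ge\varrho(y)\ge r_i/2$, and so $\varrho(x)+|x-y|\ge c(r_i+|x-x_i|)$. With $f_i=\int_{D_i}f$, subadditivity of the $m$-th power gives
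\[
(\T_0f(x))^m\le C\sum_if_i^m\,\frac{\mathbf 1_{B_2(x_i)}(x)}{(r_i+|x-x_i|)^{(N+2s)m}}.
\]
Since $(N+2s)m>N$, integration and H\"older's inequality yield
\[
\int(\T_0f)^m\omega\le C\sum_i\omega(x_i)f_i^mr_i^{N-(N+2s)m}
\le C\Big(\sum_i\omega(x_i)f_i\Big)^m\Big(\sum_i\omega(x_i)r_i^{N-2smq}\Big)^{1-m}.
\]
The two sums are bounded by $C\int f\omega$ and $C\int\Lambda\omega$ respectively. Thus \eqref{I} implies \eqref{T}.

\medskip
\textbf{Step 5:} \textit{Proof of (iii).} Let $b=a/(mq)>1$ and $\gamma(r)=r^{2s}\log^{-b}(4/r)$. On $(0,2]$ the function $\gamma$ is increasing, and $r^{-N-2s}\gamma(r)$ is decreasing up to a constant factor. Hence, for $|x-y|<1$,
\[
\frac{\gamma(\varrho(x))}{(\varrho(x)+|x-y|)^{N+2s}}\le\frac{C}{|x-y|^N\log^b(4/|x-y|)}.
\]
The right-hand side is integrable over $|x-y|<1$, so $\int\gamma(\varrho)\,\T_0f\,\omega\le C\int f\omega$. By H\"older's inequality,
\[
\int(\T_0f)^m\omega\le C\Big(\int f\omega\Big)^m\Big(\int\gamma(\varrho)^{-mq}\omega\Big)^{1-m}.
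\]
The last integral is finite by assumption, and \eqref{T} follows. \qed

\section{Some Examples of Initial Data}\label{sec7}

\begin{prop}[\textbf{An explicit condition for all $m$}]\label{simple}
Let $0<m<1$. If $\mu$ satisfies \eqref{C} and $\int\mu(B_1(x))^m\omega(x)\dd x<\infty$, then $\mu$ is admissible. In particular, a finite measure is admissible if and only if it satisfies \eqref{C}.
\end{prop}

\begin{proof}
Let $\nu\le\mu$ be good. We take the $m$-th power of \eqref{upper} with $r=1$, integrate against $\omega$ and use \eqref{far}. This gives $\int W_\nu\omega\le C+C(\int W_\nu\omega)^m$, with $C$ independent of $\nu$. We conclude by (P3) and Lemma \ref{enough}.
\end{proof}

By H\"older's inequality, this growth condition holds if $\int(1+|x|)^{-\alpha}\dd\mu<\infty$ for some $\alpha<N+2s/m$. It therefore covers the data of \cite{BV14}, and by Theorem \ref{T1} the minimal solutions constructed there are the only ones. The next example shows that the optimal class is much larger.

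\begin{prop}[\textbf{Separated Dirac masses}]
Let $\mu=\sum_jM_j\delta_{x_j}\ne0$, with $M_j\ge2$ and $|x_i-x_j|\ge4$ for $i\ne j$. Then $\mu$ is admissible exactly in the cases listed in the last column of the table in Section \ref{sec2}.
\end{prop}

\begin{proof}
For $m\le m_c$ condition \eqref{C} fails. Let $m>m_c$, and set $r_j=M_j^{-1/d}$ and $\omega_j=\omega(x_j)$. Then $\varrho(x)=\max\{r_j,|x-x_j|\}$ in $B_1(x_j)$. Outside these balls $\varrho=1$, and that region is controlled by \eqref{far}. In $B_1(x_j)$ we have
\[
\T_0f\le\varrho^{-N-2s}\int_{B_2(x_j)}f,\qquad\T f\ge c\,\varrho^{-N-2s}\int_{B_{r_j}(x_j)}f.
\]
Let $K_j=\int_{B_1(x_j)}\varrho^{-(N+2s)m}$. It follows that \eqref{T} is equivalent to
\[
\sum_j\omega_j^{1-m}K_j\,a_j^m\le C\Big(\sum_ja_j\Big)^m\qquad\text{for all }a_j\ge0.
\]
By the duality of $\ell^p$ and $\ell^q$, this means that $\sum_j\omega_jK_j^q<\infty$. Now $\sum_j\omega_j<\infty$ because the points are separated. Moreover $K_j\asymp1$ if $m<m_1$, $K_j\asymp\log M_j$ if $m=m_1$, and $K_j\asymp r_j^{N-(N+2s)m}$ if $m>m_1$. This gives the three conditions.
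\end{proof}

At $m=m_1$, the integral in Theorem \ref{T3}(iii) converges for these measures exactly when $\sum_j\omega_j(\log M_j)^{1+a}<\infty$. For $0\le a<m/(1-m)$ this is strictly weaker than admissibility. The absence of any restriction for $m_c<m<m_1$ is consistent with the existence of very singular solutions in that range, see \cite{V,CV2}.

\end{document}
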